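\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title{Isometric Embeddings and the Locking of Paper Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article we show that a sheet of paper without holes can be locked. More precisely, we construct a simple polygon and a smooth isometric embedding of it into $\R^3$ which cannot be deformed to the flat one through $C^2$ isometric embeddings. Eppstein had found such an embedding for a disk with two holes, and had shown that none exists for star-shaped or spiral-shaped domains; the case of a general disk remained open. The proof combines the ruled structure of flat surfaces with a homotopy obstruction for knotted arcs. As a consequence, locked sheets exist with any prescribed number of holes. The construction also locks a disk whose embeddings are required to be polygonal without interior vertices.
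\end{abstract}
\maketitle

\section{Introduction}

In this article we ask whether a bent sheet of paper can always be flattened without creasing it. We model the sheet as an isometric $C^2$-embedding of a compact planar domain $\Omega$ into $\R^3$, and its motion as a continuous path of such embeddings. If $\Omega$ is a topological disk, then there is no obstruction from topology alone, since all smooth embeddings of a disk are isotopic. We will show that the metric constraint can nevertheless keep a disk from ever becoming flat.

\subsection{Locked and unlocked configurations}
Questions of this kind were first studied for linkages. Polygonal arcs in the plane can always be straightened, by the theorem of Connelly, Demaine and Rote~\cite{CDR}. In $\R^3$ this fails, as was shown by Cantarella and Johnston~\cite{CJ}; see also~\cite{Biedl}. Their example consists of a short knotted chain between two long bars, the ``knitting needles.'' Two open chains can also be inseparable from each other~\cite{DLOS}.

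For surfaces the answer depends on which motions are admitted. If arbitrary creases are allowed, then every folded state of a simple polygon can be reached from the flat state, by a result of Demaine, Devadoss, Mitchell and O'Rourke~\cite{DDMO}. If the surface has to stay smooth and of zero Gaussian curvature, but its metric may change, then there is again no obstruction beyond isotopy, as was proved by R{\o}gen~\cite{Rogen}. Smooth isometric motions are much more restricted. A classical instance is the theorem of Halpern and Weaver~\cite{HW} that a tall paper cylinder cannot be turned inside out.

The flattening problem for smooth isometric embeddings of planar domains was studied by Eppstein~\cite{Epp}. He proved that every such embedding can be flattened if the domain is star-shaped, or more generally if it can be shrunk within itself to a point by a continuous family of similarities. In the other direction he constructed an embedding of a disk with two holes which is topologically equivalent to the flat one but cannot be flattened. He also obtained both results for polygonal embeddings and for flat foldings without interior vertices. This left open the basic question of whether holes are needed at all. To our knowledge no locked example with fewer than two holes has been found since.

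\subsection{Contributions of the article}
Our main result, Theorem~\ref{thm:main}, is that there exists a simple polygon with a locked smooth isometric embedding. In Corollary~\ref{cor:domains} we deduce that there are topologically trivial locked examples with smooth boundary and any number of holes, and that the space of embeddings of a disk can have arbitrarily many path components. The polygonal model is treated in Corollary~\ref{cor:polygonal}.

It is tempting to imitate the knitting needles by joining two large rectangles with a short knotted ribbon. Indeed, every smooth embedding of a large rectangle contains a long straight segment starting close to the ribbon. The difficulty is that this segment is not fixed in the material. As the rulings turn, the needle can be withdrawn on one side of the knot while it emerges on the other side, and the usual argument for the persistence of the knot breaks down.

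We overcome this in three steps. First, a thin rectangle stays almost straight as long as the midpoints of its long sides are held together (Proposition~\ref{prop:rod}). The idea of controlling the rulings by holding two parts of a sheet together comes from Eppstein's example, where the holes serve this purpose. Second, we use such rectangles as the bars of an almost rigid frame, which holds four triangles in place. These triangles confine the needles to a window of directions and block the opposite directions, so that no needle can be withdrawn (Proposition~\ref{prop:wing}). Third, knots secured by these needles hold all joints of the frame together (Proposition~\ref{prop:noose}). Each step relies on the next, and a continuity argument closes the circle.

\subsection{Future directions}
Our polygon has a very large number of vertices, which we have not tried to estimate. Since every simple polygon with at most five vertices is star-shaped, at least six are needed, and it would be interesting to know the minimum. Our construction is also essentially three-dimensional, and it says nothing about flat foldings, the third model considered in~\cite{Epp}. Finally, we do not know whether the space of embeddings of a single polygon can have infinitely many path components.

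\section{The space of sheets}\label{sec:sheets}
This section contains the differential geometry that we need. After fixing the model we recall the ruled structure of flat surfaces (Lemma~\ref{lem:rulings}). We then use it to show that a pinched rectangle behaves like a rigid bar (Proposition~\ref{prop:rod}), and that a suitably enclosed rectangle behaves like a needle (Proposition~\ref{prop:wing}).

\begin{definition}\label{def:sheet}
Let $\Omega\subset\R^2$ be a compact domain with piecewise smooth boundary. A \emph{sheet} is a continuous injective map $f\colon\Omega\to\R^3$ which is $C^2$ in the interior of $\Omega$ and satisfies $\partial_if\cdot\partial_jf=\delta_{ij}$ there. A \emph{motion} is a family of sheets $f_t$, $t\in[0,T]$, such that $(t,z)\mapsto f_t(z)$ is continuous. A sheet is \emph{straight} on a subset of $\Omega$ if it agrees there with an affine isometric map. It is \emph{flat} if it is straight on $\Omega$, and \emph{locked} if no motion joins it to a flat sheet.
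\end{definition}

\begin{remark}[Regularity]
We do not require differentiability at the boundary, nor that the derivatives of $f_t$ depend continuously on $t$. Our locked sheet will be $C^\infty$ up to the boundary, so it is also locked under any of the more restrictive conventions.
\end{remark}

A sheet is $1$-Lipschitz on every convex subset of $\Omega$, and its second fundamental form $\mathrm{II}$ has rank at most one. We use the following theorem of Hartman and Nirenberg~\cite[Lemma 2]{HN}; see also Massey~\cite{Massey}. \emph{Through every interior point with $\mathrm{II}\ne0$ there passes a segment, called a ruling, which extends to the boundary in both directions and on which $f$ is straight. At all interior points of the ruling, $\mathrm{II}$ is nonzero and its kernel is the direction of the ruling.} The next lemma is a well-known consequence, cf.~\cite{Pakzad,Epp}.

\begin{lemma}\label{lem:rulings}
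Let $f$ be a sheet and let $P\subset\Omega$ be a convex polygon.
\begin{enumerate}
\item[(i)] If $p\in\inte P$ and $f$ is straight on each of the segments $[p,a],[p,b]\subset P$, then $f$ is straight on $\conv\{p,a,b\}$.
\item[(ii)] Every $z\in\inte P$ lies in a segment or triangle with vertices in $\partial P$ on which $f$ is straight.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p,a,b$ are collinear, then (i) follows from differentiability at $p$. Otherwise, suppose that $\mathrm{II}\neq0$ at an interior point of the triangle. The ruling through this point meets $[p,a)$ or $[p,b)$ transversally. At the intersection, $\mathrm{II}$ has rank one and vanishes on two independent directions, which is impossible. Hence $f$ is affine on the triangle.

For (ii), let $F$ be the union of all segments in $P$ starting at $z$ on which $f$ is straight. This set is compact, it is convex by (i), and on it $f$ agrees with its tangent map at $z$. Every $q\in\inte P$ lies in the relative interior of a segment on which $f$ is straight: this is clear if $\mathrm{II}$ vanishes near $q$, and otherwise we take a limit of rulings. If $q\in F$, then this segment lies in $F$, by (i) applied at $q$. Thus all extreme points of $F$ lie in $\partial P$, and Carath\'eodory's theorem gives the claim.
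\end{proof}

\subsection{Pinched rectangles}
We write $z=(z_1,z_2)$ for points of the plane.

\begin{proposition}\label{prop:rod}
Let $f$ be a sheet on $P=[-L,L]\times[-w,w]$, where $w\le L/1000$, and suppose that the points $x^\pm=(0,\pm w)$ satisfy
\begin{equation}\label{eq:pinch}
|f(x^+)-f(x^-)|\le \frac{w^3}{3L^2}.
\end{equation}
Then there is a unit vector $e$ such that
\begin{align}
|f(z)-f(z')-(z_1-z_1')e|&\le14w&&\text{for all }z,z'\in P,\label{eq:rod1}\\
|\partial_1f(z)-e|&\le\tfrac1{10}&&\text{for all }z\in\inte P\text{ with }|z_1|\le L/2.\label{eq:rod2}
\end{align}
\end{proposition}

\begin{proof}
Let $\sigma$ be the right side of \eqref{eq:pinch}, and let $d(z)$ be the distance from $z$ to $\{x^+,x^-\}$. We have $|f(z)-f(x^+)|\le d(z)+\sigma$, as well as $d(z)^2=|z|^2+w^2-2w|z_2|$ and $2d(z)+\sigma\le3L$. Hence
\[
\psi(z):=|f(z)-f(x^+)|^2-|z|^2\le w^2\Big(1+\frac wL\Big)-2w|z_2|.
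\]
The function $\psi$ is affine on every convex set on which $f$ is straight. Let $F_0$ be such a set containing the origin, as in Lemma~\ref{lem:rulings}(ii). Write the origin as a convex combination of the vertices of $F_0$, and let $\lambda$ be the total weight of the vertices on the long sides of $P$. Since $\psi(0)\ge0$, we get $\lambda\le\frac12(1+w/L)$.

If no vertex of $F_0$ has $z_1=L$, then the remaining weight $1-\lambda$ sits on the side $z_1=-L$. Since the mean of $z_1$ is zero, some vertex then has
\[
z_1\ge\frac{1-\lambda}{\lambda}\,L\ge\frac{1-w/L}{1+w/L}\,L\ge L-2w.
\]
By symmetry we conclude that $F_0$ always has vertices $a,b$ with $a_1\le-L+2w$ and $b_1\ge L-2w$.

Set $e=(f(b)-f(a))/|b-a|$. For $z\in P$ choose $y\in[a,b]$ with $|y_1-z_1|\le2w$, so that $|y-z|\le3w$. We have $f(y)=f(a)+|y-a|e$ and $0\le|y-a|-(y_1-a_1)\le2w$. Therefore $|f(z)-f(a)-(z_1-a_1)e|\le7w$, which gives \eqref{eq:rod1}.

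Now let $z$ be as in \eqref{eq:rod2}. We claim that $f$ is straight on a segment $[z,z']$ with $|z_1'|\ge3L/4$. Let $F\ni z$ be given by Lemma~\ref{lem:rulings}(ii). If no vertex of $F$ can serve as $z'$, then $F$ contains a segment joining the two long sides within $|z_1|<3L/4$. This segment meets $[a,0]\cup[0,b]$ at a point $m\in\inte P$. Then $f$ is straight on $[m,z]$ and on $[m,b]$, and by Lemma~\ref{lem:rulings}(i) we may take $z'=b$. This proves the claim.

Since $df_z(z'-z)=f(z')-f(z)$, the estimate \eqref{eq:rod1} gives $|z_1'-z_1|\,|\partial_1f(z)-e|\le16w$. Thus $|\partial_1f(z)-e|\le64w/L<\frac1{10}$.
\end{proof}

\subsection{A rectangle between four screens}\label{sec:screens}
We next describe four triangles in $\R^3$. Let $\Delta\subset\R^2$ be the equilateral triangle with vertices $(\pm\sqrt3,1)$ and $(0,-2)$, and set $\Delta_0=-5\Delta$. Let $\Delta_1$ be the triangle with vertices $(-100,1)$, $(100,\frac12)$ and $(100,\frac32)$, and let $\Delta_2,\Delta_3$ be its rotations about the origin by $\pm2\pi/3$. Then
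\[
\Delta\subset\inte\Delta_0,\qquad\partial\Delta\subset\bigcup_{i=1}^3\inte\Delta_i,\qquad0\notin\bigcup_{i=1}^3\Delta_i,
\]
and no vertex of one of $\Delta_0,\dots,\Delta_3$ lies in another one. The \emph{screens} are the disjoint triangles
\[
S_0=\{-(y,1):y\in\Delta_0\},\qquad S_i=\{i\,(y,1):y\in\Delta_i\}\quad(i=1,2,3).
\]
Let $S$ be their union and $V$ the set of their twelve vertices. The line through $0$ and $v\in V$ meets $S$ only at $v$, and the ray from $0$ in the direction $e_3=(0,0,1)$ misses $S$.

The \emph{window} is the open set $U$ of all unit vectors which are positive multiples of $(y,1)$ for some $y\in\inte\Delta$. It contains $e_3$. We fix $\delta\in(0,1)$ so small that every ray from $0$ with direction in the compact set
\[
E=\partial U\cup\{e\in\mathbb S^2:\angle(e,-\overline U)\le\delta\}
\]
passes through the relative interior of a screen. We also fix $R>\max_{v\in V}|v|$.

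\begin{lemma}\label{lem:screens}
There is $\eta>0$ with the following property. Let $g\colon S\to\R^3$ be $1$-Lipschitz on each screen, with $|g(v)-v|\le\eta$ for all $v\in V$. Then the segment $[q,q+Re]$ meets $g(S)$ whenever $|q|\le\eta$ and $e\in E$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(g_n,q_n,e_n)$ for $\eta=1/n$. After passing to a subsequence, $e_n\to e\in E$ and $g_n$ converges uniformly. A $1$-Lipschitz map of a triangle which fixes the vertices fixes the sides, and hence every point. So the limit of $g_n$ is the identity. For some $i$, the invertible affine map $(z,s)\mapsto z-se$ has a zero in the interior of $S_i\times[0,R]$. By the stability of the Brouwer degree, so does $(z,s)\mapsto g_n(z)-q_n-se_n$ for large $n$, a contradiction.
\end{proof}

We fix this $\eta$ and set $D=R/\sin(\delta/2)$. A \emph{wing} is a copy of the rectangle $W=[-2D,2D]\times[0,2D]$, and its \emph{base} is the side $z_2=0$. Given $\eps\in(0,1]$, let $p=(0,\eps)$, and let $\ell_\theta(r)$ be the segment of length $r$ starting at $p$ in the direction $(\cos\theta,\sin\theta)$. The segments $\ell_\theta(D)$ contained in $W$ are those with $\theta\in[-\alpha,\pi+\alpha]$, where $\alpha=\arcsin(\eps/D)<\delta/2$.

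\begin{proposition}\label{prop:wing}
Suppose that $\Omega$ contains pairwise disjoint isometric copies of $W,S_0,\dots,S_3$, which we identify with the originals. Let $f_t$, $t\in[0,T]$, be a motion with
\[
|f_t(p)|\le\eta\quad\text{and}\quad|f_t(v)-v|\le\eta\qquad\text{for all $t$ and all $v\in V$.}
\]
Suppose that $f_0$ is straight on $\ell_{\pi/2}(D)$, and that the image of this segment has its direction in $U$. Then there is a connected set $\Xi\subset[0,T]\times[-\alpha,\pi+\alpha]$, projecting onto $[0,T]$, such that $f_t$ is straight on $\ell_\theta(R)$ for all $(t,\theta)\in\Xi$.
\end{proposition}

\begin{proof}
Let $\Theta_t$ be the set of all $\theta\in[-\alpha,\pi+\alpha]$ such that $f_t$ is straight on $\ell_\theta(D)$, and let $e(t,\theta)$ be the direction of the image segment. The set $\{(t,\theta):\theta\in\Theta_t\}$ is compact, and $e$ is continuous on it. Each $\Theta_t$ is nonempty, because the segment or triangle through $p$ in Lemma~\ref{lem:rulings}(ii) has a vertex off the base. By Lemma~\ref{lem:screens} and injectivity, no segment of length $R$ in $f_t(W)$ starting at $f_t(p)$ has its direction in $E$.

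Suppose that $\theta,\theta'\in\Theta_t$ and $e(t,\theta)\in\overline U$. Since $\partial U\subset E$, we have $e(t,\theta)\in U$. By Lemma~\ref{lem:rulings}(i),
\begin{equation}\label{eq:coplanar}
f_t\text{ is straight on }\conv\big(\ell_\theta(D)\cup\ell_{\theta'}(D)\big).
\end{equation}
Since $e(t,\theta')\notin E$, the angle between the two segments is less than $\pi-\delta$. As $|\theta-\theta'|<\pi+\delta$, this means that $|\theta-\theta'|<\pi-\delta$. By the choice of $D$, the triangle in \eqref{eq:coplanar} thus contains $\ell_\phi(R)$ for all $\phi$ between $\theta$ and $\theta'$. The directions of the images of these segments form a path which avoids $\partial U$. Hence $e(t,\theta')\in U$.

It follows that the two closed sets
\[
\{t:e(t,\theta)\in\overline U\text{ for some }\theta\in\Theta_t\}\quad\text{and}\quad\{t:e(t,\theta)\notin U\text{ for some }\theta\in\Theta_t\}
\]
are disjoint. They cover $[0,T]$ and the first contains $0$, so the first is all of $[0,T]$. By the previous paragraph, $f_t$ is therefore straight on $\ell_\theta(R)$ for all $(t,\theta)$ in
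\[
\Xi=\{(t,\theta):\min\Theta_t\le\theta\le\max\Theta_t\}.
\]
This set is compact, and its fibers over $[0,T]$ are nonempty intervals. Hence it is connected.
\end{proof}

\section{Threaded arcs}\label{sec:threaded}
In this section we show how a knot in one part of a sheet can hold on to another part. This will take over the role of the holes in Eppstein's example. All balls are closed, and a \emph{proper arc} in a ball is a tame arc which meets the boundary sphere exactly in its endpoints.

\begin{definition}
Let $A$ be a proper arc in a round ball $B\subset\R^3$, and let $\omega$ be a path in $B\setminus A$ with endpoints in $\partial B$. We say that $\omega$ is \emph{threaded} through $A$ if it is not homotopic in $B\setminus A$, with fixed endpoints, to a path in $\partial B$.
\end{definition}

If $A$ is knotted as a trefoil, then threaded paths exist, because $\pi_1(\partial B\setminus A)$ is cyclic and $\pi_1(B\setminus A)$ is not. By general position, we can choose $A$ and $\omega$ to be disjoint polygonal proper arcs. We fix such a triple $(B,A,\omega)$ and call it the \emph{model knot}.

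\begin{lemma}\label{lem:threaded}
Let $B$, $A$ and $\omega$ be as in the definition.
\begin{enumerate}
\item[(i)] If a second such pair $(A',\omega')$ is sufficiently close to $(A,\omega)$ in the uniform topology, then $\omega'$ is threaded through $A'$ if and only if $\omega$ is threaded through $A$.
\item[(ii)] Let $b\subset\inte B$ be a round ball which meets $A$ in one proper arc and $\omega$ in one subpath. If this subpath is threaded through $A\cap b$, then $\omega$ is threaded through $A$.
\item[(iii)] Let $B'$ be a smaller concentric ball. Suppose that $A\setminus\inte B'$ consists of two arcs along which the distance from the center is strictly monotone. If $\omega$ avoids $B'$, then it is not threaded.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with an observation. Let $N\subset B$ be a tame ball such that $A\cap N$ is a proper arc in $N$. The annulus $\partial N\setminus A$ is homotopy equivalent to a circle. A generator of its first cohomology extends to $B\setminus A$, namely as the linking number with $A$. By homotopy extension there is thus a retraction
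\begin{equation}\label{eq:retraction}
B\setminus A\to\partial N\setminus A.
\end{equation}

For (i), we may assume that $A'$ and $A$ have the same endpoints, after applying a homeomorphism of $B$ close to the identity. The paths $\omega$ and $\omega'$ are homotopic away from both arcs, with endpoints moving in $\partial B$, so we may also assume $\omega'=\omega$. A given homotopy of $\omega$ into $\partial B$ that avoids $A$ avoids all nearby arcs, by compactness. Conversely, let $N$ be a regular neighborhood of $A$ in $B$ disjoint from $\omega$. Every nearby $A'$ is a proper arc in $N$. Define a map $B\setminus A'\to B\setminus A$ as the retraction \eqref{eq:retraction} for $A'$ inside $N$, and as the identity outside. This map fixes $\omega$ and $\partial B\setminus A$. It therefore turns a homotopy of $\omega$ into $\partial B$ avoiding $A'$ into one avoiding $A$.

For (ii), define a map $B\setminus A\to b\setminus A$ as the identity inside $b$, and as the retraction \eqref{eq:retraction} with $N=b$ outside. It sends $\partial B\setminus A$, and the parts of $\omega$ outside $b$, into $\partial b$. A homotopy of $\omega$ into $\partial B$ would thus show that the subpath is not threaded.

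For (iii), note that $B\setminus(\inte B'\cup A)$ is a bundle of twice punctured spheres over an interval of radii. Hence it deformation retracts onto $\partial B\setminus A$.
\end{proof}

Fix $\eps>0$. A \emph{leg} with direction $e\in\mathbb S^2$ is a piecewise $C^1$ unit-speed curve $\gamma\colon[0,50\eps]\to\R^3$ with $|\gamma'-e|\le\frac1{10}$. A \emph{noose} is a tame arc consisting of a curve of length $3\eps$, its \emph{core}, and one leg starting at each end of the core. An \emph{anchor} consists of a core of length $3\eps$ and, at each end of the core, two legs with opposite directions. In both cases the midpoint of the core is called the \emph{center}. We say that a noose is \emph{tied} to an anchor if there is a ball of radius at most $\eps$ which meets none of the legs, meets the noose in one proper arc, and meets the anchor in one subpath that is threaded through this arc.

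The next proposition is a variant of the knitting needle argument of~\cite{CJ,Biedl}.

\begin{proposition}\label{prop:noose}
Consider a noose and an anchor which are disjoint and depend continuously, in the uniform topology, on a parameter in a connected metric space $\Xi$. Suppose that they are tied for one parameter, and that their centers $c$ and $c'$ satisfy $|c-c'|\le10\eps$ for all parameters. Then $|c-c'|<10\eps$ for all parameters.
\end{proposition}

\begin{proof}
After a translation depending on the parameter, we have $c=0$. Let $B$ and $B'$ be the balls about $0$ of radius $30\eps$ and $5\eps$. A leg with direction $e$ starting at $q$ satisfies
\begin{equation}\label{eq:leg}
|\gamma(s)-q-se|\le\frac s{10},\qquad\text{and hence}\qquad\gamma(s)\cdot\gamma'(s)\ge\frac45s-|q|.
\end{equation}
Thus $|\gamma(s)|$ is strictly increasing for $s>\frac54|q|$, and it is at most $\frac94|q|$ before that. All legs have $|q|\le12\eps$ and end at distance at least $33\eps$ from $0$. Each of them therefore crosses $\partial B$ exactly once, and the crossing depends continuously on the parameter. The legs of the noose have $|q|\le2\eps$, so the noose meets $B$ in a proper arc $A$ of the kind described in Lemma~\ref{lem:threaded}(iii).

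Choosing one leg at each end of the core of the anchor, we obtain four paths in $B\setminus A$ with endpoints in $\partial B$. By Lemma~\ref{lem:threaded}(ii) all four are threaded for one parameter. By Lemma~\ref{lem:threaded}(i) and connectedness they are threaded for all parameters.

Now suppose that $|c'|=10\eps$ for some parameter. Then the core of the anchor has distance at least $8\eps$ from $0$. At each of its ends $q$, choose a leg whose direction satisfies $q\cdot e\ge0$. By \eqref{eq:leg},
\[
|\gamma(s)|\ge\sqrt{64\eps^2+s^2}-\frac s{10}>7\eps.
\]
So one of the four paths avoids $B'$, which contradicts Lemma~\ref{lem:threaded}(iii).
\end{proof}

\section{A locked disk}\label{sec:disk}
We are now ready to state the main result.

\begin{theorem}[Existence of a locked disk]\label{thm:main}
There exist a simple polygon $\Omega\subset\R^2$, a $C^\infty$ isometric embedding $f_0\colon\Omega\to\R^3$, and two distinct points $x^+,x^-\in\Omega$, such that every motion $f_t$ starting at $f_0$ satisfies
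\[
|f_t(x^+)-f_t(x^-)|\le10^{-6}\,|x^+-x^-|\qquad\text{for all $t$.}
\]
In particular $f_0$ is locked.
\end{theorem}

We first construct the polygon, then the embedding, and finally we analyze its motions.

\subsection{The polygon}\label{sec:polygon}
The polygon will consist of finitely many disjoint triangles and rectangles, the \emph{plates}, joined by thin strips around disjoint segments, the \emph{cords}. A cord meets the plates only in its two endpoints, and its prolongation beyond either endpoint enters the interior of the plate.

The constants $\eta,R,D$ were fixed in Section~\ref{sec:screens}. Choose $\rho\in(0,\eta]$ such that every ray with direction $e_3$ starting within distance $\rho$ of the origin misses $S$. Then fix $\mu\in(0,\frac14]$ with $5\mu\max_{v\in V}|v|\le\rho$.

A \emph{strut} is a rectangle $[-L,L]\times[-w,w]$ together with a point $h\in\R^3$ and a unit vector $d\in\R^3$. We call $h+z_1d$ the \emph{nominal position} of its point $z$. We use the following struts, on whose boundaries we mark certain points as \emph{sockets}.
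\begin{itemize}
\item {\bf Long struts:} for each $v\in V$ we take $h=0$, $d=v/|v|$ and $L=|v|$. The sockets are $(0,\pm w)$ and $(\mu L,w)$.
\item {\bf Short struts:} for each two-element subset $\{v,v'\}\subset V$ we take $h=\frac\mu2(v+v')$, $d=(v-v')/|v-v'|$ and $L=2\mu|v-v'|$. The sockets are $(0,\pm w)$ and $(\pm L/4,w)$.
\end{itemize}
The nominal positions of the sockets are the points $0$, $\mu v$ and $\frac\mu2(v+v')$, which we call the \emph{hubs}. They have norm at most $\eta/5$.

All struts have the same half-width $w$. We choose it so small that $w\le L/1000$ for every strut, that the first step below is possible, and that the errors in \eqref{eq:frame} below are as small as required there. These conditions depend only on the data fixed so far. Finally, $\eps>0$ will be small compared to all previous choices. In particular $21\eps\le w^3/(3L^2)$ for every strut. A \emph{slat} is a rectangle of half-width $10^8\eps$ and half-length $10^{11}\eps$, and it satisfies the same two inequalities.

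We arrange the plates in three steps.

\smallskip\noindent\emph{Screens and struts.} Place copies of the four screens and all short struts far apart from each other in the plane. From each vertex $v$ of a screen draw a cord of length $\eps$ along the outward prolongation of the angle bisector. Attach the long strut of $v$ to this cord at the point $(L,0)$, with its axis on the same line. For small $w$ these plates are disjoint.

\smallskip\noindent\emph{Tails.} For each socket place a wing in a free part of the plane. Join the socket to the midpoint of the base of this wing by a smooth arc, which is straight and perpendicular to the plate near both ends. We can choose these arcs to be disjoint from each other and, apart from their endpoints, from the plates and cords, because the complement of the figure stays connected. We choose them independently of $\eps$, except that each long strut carries its arcs and wings along when it is translated by $\eps$.

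In each arc inscribe a polygonal path starting at the socket, whose edges have lengths $\eps$ and $2\cdot10^8\eps$ alternately, beginning with $\eps$. Stop at the last edge of length $\eps$ that fits, and slide the wing by $O(\eps)$ to the endpoint. The short edges are declared to be cords, and each long edge is made the short axis of a slat. The slats have diameter $O(\eps)$, and consecutive edges differ in direction by $O(\eps)$. Locally, the figure therefore differs by $O(\eps^2)$ from a stack of parallel rectangles with gaps $\eps$. Hence all plates and cords are disjoint as required when $\eps$ is small. We call this chain of cords and slats, with its wing, the \emph{tail} of the socket. It \emph{belongs} to the hub which is the nominal position of the socket.

\smallskip\noindent\emph{Connecting cords.} Each component of the figure is now a tree of plates and cords. Rotate it so that it has a unique leftmost and a unique rightmost point; these are corners of rectangles. Put the components in a row, and join the rightmost point of each to the leftmost point of the next by a horizontal cord. These cords can have arbitrary lengths, which we will fix below.

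\smallskip
Let $\Omega$ be the union of the plates and of rectangles of small half-width $\tau$ around the cords, prolonged slightly into the plates. As the incidence graph is a tree, $\Omega$ is a simple polygon.

By the \emph{core} of a cord in a tail we mean its prolongation by $\eps$ at both ends. The endpoints of a core are interior points of plates, and in a wing the endpoint is the point $p$ of Section~\ref{sec:screens}. For each hub we select the first cord of one of its tails, which joins a strut to a slat, and call it the \emph{anchor cord}. All other cords in the tails of this hub are its \emph{noose cords}.

\subsection{The embedding}\label{sec:embedding}
A \emph{polygonal sheet} is a continuous injective map which is straight on each piece of a subdivision of its domain by finitely many chords, the \emph{creases}, that do not meet in the interior. We will first construct a polygonal sheet with pairwise disjoint creases and then round it off, following a standard procedure for paper bands; cf.~\cite{HW}.

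\begin{lemma}\label{lem:ribbon}
Let $\Gamma\subset\R^3$ be an embedded polygonal arc of length less than $\ell$, with a unit normal vector prescribed at each end. One can replace finitely many short subsegments of $\Gamma$ by zigzags in arbitrarily small neighborhoods of them, so that the following holds. For all small $\tau$, the new arc is the center line of a polygonal sheet on $[0,\ell]\times[-\tau,\tau]$ with pairwise disjoint creases and with the prescribed normals.
\end{lemma}

\begin{proof}
Suppose that a flat strip with normal $N$ arrives at a corner in the direction $d$ and has to leave in the direction $d'\ne\pm d$. Continue it beyond the corner, and reflect the part lying beyond the plane through the corner perpendicular to $d-d'$. This produces one crease and the correct direction. The new normal is $-\varrho N$, where $\varrho$ is the linear part of the reflection. The two faces lie in different planes provided that $N\cdot d'\ne0$.

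Now replace a piece of an edge with direction $d$ by a triangular wave with $m$ teeth, lying in a plane $\Pi$ through the edge. It has $2m+1$ corners. The product of the corresponding reflections fixes $d$ and the normal of $\Pi$, and it reverses orientation. Taking the $2m+1$ signs into account, we see that the wave reflects $N$ in the plane $\Pi$. The condition $N\cdot d'\neq0$ holds at all its corners unless $N\perp\Pi$. By taking $\Pi$ parallel to $N+N'$, we can thus change $N$ into any unit normal $N'\neq-N$. With two waves we can change it into any unit normal.

At each corner of $\Gamma$ prescribe an incoming normal in the plane of the two edges, and match the normals by two waves on each edge. A wave of small amplitude with many teeth can add any given positive length, so we can make the total length equal to $\ell$. The resulting map is locally injective and injective on the center line. Hence it is injective for small $\tau$.
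\end{proof}

\begin{proposition}\label{prop:embedding}
For suitable lengths of the connecting cords and small $\tau$, there is a $C^\infty$ isometric embedding $f_0\colon\Omega\to\R^3$ with the following properties.
\begin{enumerate}
\item[(a)] It maps each planar screen isometrically onto the corresponding $S_i$.
\item[(b)] It maps the midpoint of each cord in a tail to within $\eps$ of the hub of this tail.
\item[(c)] On each wing it is straight on $\ell_{\pi/2}(D)$, and the image has direction $e_3$.
\item[(d)] For each noose cord there is a ball of radius at most $\eps$, disjoint from the images of the plates, which meets the image of this cord in one proper arc. It meets the image of the anchor cord of the same hub in one subpath, which is threaded through that arc.
\end{enumerate}
There is also a polygonal sheet with these properties.
\end{proposition}

\begin{proof}
We place the screens as required by (a), and assign a segment to every rectangle. For a strut this is the set of its nominal positions. For a slat it is any segment of the same length centered at its hub. For a wing with hub $h$ it is $[h,h+2De_3]$. By the choice of $\mu$ and the properties of $V$, these segments miss $S$, except that the long strut of $v$ ends at $v$. Let $\kappa>0$ be small. We translate the segments by generic vectors of length less than $\kappa$, moving each long strut to the side of the plane of its screen that contains the origin. The segments are then disjoint from each other and from $S$.

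Next we pleat each rectangle like an accordion into a large odd number of congruent strips. The creases are parallel to the long sides for struts and slats, and perpendicular to the base for wings. If the pleats are fine and nearly closed, the rectangle is embedded in an arbitrarily thin box around its segment. We take these boxes to be disjoint from each other and from $S$, with the two outer edges of the accordion on the boundary of the box. This gives (c). No cord ends on a crease, and the continuation of the adjacent face along a cord leaves the box at once. This continuation prescribes the position, direction and normal of each cord at both ends.

We now choose a polygonal arc for each cord, with these end directions, in the complement of the boxes and screens. Apart from the connecting cords, both ends of a cord lie within $O(\kappa)$ of one hub or of one point of $V$. A path can be led around a box at a cost in length that tends to zero with the thickness of the box. Near a point of $V$, we avoid the screen by staying on the side of the strut. These arcs can therefore be chosen of length $O(\kappa)$, and by general position they are embedded and disjoint.

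On the arc of each noose cord choose a tiny ball disjoint from everything else, and insert a copy of the knotted arc of the model knot. Reroute the arc of each anchor cord so that it enters each ball of its hub exactly once, along the threaded path of the model knot, and enters no other ball. All these arcs still have length $O(\kappa)$, with a constant depending only on the number of cords. For small $\kappa$ they are thus shorter than $\eps$ and start within $\eps/2$ of their hub or vertex. For the connecting cords we take any further disjoint arcs avoiding the balls, and we fix the lengths of these cords to be greater than those of the arcs.

We apply Lemma~\ref{lem:ribbon} to each arc, with $\ell$ the length of its cord, keeping corners and zigzags off the boundary spheres of the balls. For small $\tau$ we obtain a polygonal sheet on $\Omega$ with pairwise disjoint creases. It satisfies (a)--(c), and it satisfies (d) by Lemma~\ref{lem:threaded}(i).

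Near a crease this sheet has the form $(\beta(z_1),z_2)$ in suitable Cartesian coordinates, where $\beta$ is a unit-speed plane curve with one corner. Inside a small disk about the corner, we replace $\beta$ by a smooth embedded unit-speed curve of the same length which agrees with $\beta$ near its ends. Such a curve is obtained by rounding the corner and restoring the lost length with a small wave. The new map is smooth and isometric. If the disks are small enough, it is still injective and satisfies (a)--(d), again by Lemma~\ref{lem:threaded}(i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $f_t$, $t\in[0,1]$, be a motion starting at the embedding of Proposition~\ref{prop:embedding}. For a hub $h$, let $P_h(t)$ be the image under $f_t$ of the midpoint of its anchor cord. We will show that at all times
\begin{equation}\label{eq:boot}
|f_t(m)-P_h(t)|\le10\eps\qquad\text{for every hub $h$ and every midpoint $m$ of one of its noose cords.}
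\end{equation}
By (b) this holds at $t=0$. Let $T$ be the largest number such that \eqref{eq:boot} holds on $[0,T]$. It suffices to prove that all inequalities in \eqref{eq:boot} are strict on $[0,T]$, since continuity then forces $T=1$. From now on let $t\in[0,T]$.

\smallskip\noindent\emph{Step 1: struts and slats are almost straight.} The midpoints $x^\pm$ of the long sides of a strut or slat are endpoints of two cords belonging to the same hub. By \eqref{eq:boot},
\begin{equation}\label{eq:21}
|f_t(x^+)-f_t(x^-)|\le21\eps.
\end{equation}
Hence Proposition~\ref{prop:rod} applies to all struts and slats.

\smallskip\noindent\emph{Step 2: the frame is almost rigid.} In this step the implied constants depend only on $V$ and $\mu$. Each socket is mapped to within $11\eps\le w$ of $P_h$, where $h$ is its hub. Set $Q_v=f_t(v)-P_0$ for $v\in V$. Applying \eqref{eq:rod1} to the long struts gives
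\[
|Q_v|=|v|+O(w),\qquad P_{\mu v}-P_0=\mu Q_v+O(w),
\]
and applying it to the short struts gives
\[
|P_{\mu v}-P_{\mu v'}|=\mu|v-v'|+O(w),\qquad P_{\mu(v+v')/2}=\tfrac12(P_{\mu v}+P_{\mu v'})+O(w).
\]
It follows that $Q_v\cdot Q_{v'}=v\cdot v'+O(w)$ for all $v,v'\in V$. Fix a basis $v_1,v_2,v_3\in V$ of $\R^3$. The linear map $M_t$ with $M_tv_i=Q_{v_i}$ satisfies $M_t^{\top}M_t=I+O(w)$, so the orthogonal factor $G_t$ in its polar decomposition is continuous in $t$ and equals $M_t+O(w)$. Taking inner products with the $Q_{v_i}$, we get $Q_v=G_tv+O(w)$ for all $v\in V$. Hence the motion $\tilde f_t=G_t^{-1}(f_t-P_0(t))$ satisfies
\begin{equation}\label{eq:frame}
\tilde f_t(v)=v+O(w),\qquad\tilde f_t(p)=h+O(w),\qquad G_0=I+O(w).
\end{equation}
Here $p$ is the distinguished point of any wing and $h$ is its hub; the last estimate follows from (a) and (b). We chose $w$ so small that \eqref{eq:frame} implies $|\tilde f_t(v)-v|\le\eta$, $|\tilde f_t(p)|\le\eta$ and $G_0^{-1}e_3\in U$.

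\smallskip\noindent\emph{Step 3: the needles persist.} By Step 2 and (c), Proposition~\ref{prop:wing} applies to $\tilde f_t$ and any wing. For each wing we thus get a connected set $\Xi$ projecting onto $[0,T]$, such that $f_t$ is straight on $\ell_\theta(R)$ for all $(t,\theta)\in\Xi$.

\smallskip\noindent\emph{Step 4: the knots hold.} Fix a noose cord. If an endpoint of a core lies in a strut or slat, consider the two segments of length $50\eps$ which start there and are parallel to the long sides. They lie in the region $|z_1|\le L/2$ of that plate, so by \eqref{eq:rod2} their images are legs with opposite directions. In this way the anchor cord of the hub gives rise to an anchor with center $P_h(t)$.

At an endpoint of the core of the noose cord that lies in a strut or slat, we choose one of these two segments once and for all. If both endpoints are of this kind, we obtain a noose parameterized by $t\in[0,T]$. Otherwise one endpoint is the point $p$ of a wing. There we use the segment $\ell_\theta(50\eps)$, and by Step 3 we obtain a noose parameterized by $(t,\theta)\in\Xi$.

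In both cases the noose is the image of a simple polygonal arc in the interior of $\Omega$, and thus it is tame. The noose and the anchor are disjoint because their preimages are. They depend continuously on the parameter, and by (d) they are tied when $t=0$. Their centers satisfy \eqref{eq:boot}, so Proposition~\ref{prop:noose} shows that this inequality is strict for all $t\in[0,T]$.

\smallskip
We conclude that $T=1$, so that \eqref{eq:21} holds throughout the motion. For a slat we have $|x^+-x^-|=2\cdot10^8\eps$, and the theorem follows.\qed

\subsection{Other domains and polygonal sheets}
We end with two consequences of the construction.

\begin{corollary}\label{cor:domains}
Let $k\ge0$ be an integer.
\begin{enumerate}
\item[(i)] There is a compact planar domain with smooth boundary and exactly $k$ holes which has a locked $C^\infty$ sheet that is isotopic to a flat one.
\item[(ii)] There is a simple polygon with $2^k$ smooth sheets, no two of which are joined by a motion.
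\end{enumerate}
\end{corollary}

\begin{proof}
By prolonging its planar and cylindrical pieces, we extend $f_0$ to an isometric embedding of a smooth closed disk $\Omega'$ containing $\Omega$ in its interior. Like every smooth embedding of a disk, it is isotopic to a flat one. Now remove $k$ small open round disks with disjoint closures in $\inte\Omega'\setminus\Omega$. Every motion of the resulting domain restricts to a motion of $\Omega$, which proves (i).

For (ii) we may assume $k\ge1$. Join $k$ copies of $\Omega$ in a row by horizontal cords, as in Section~\ref{sec:polygon}. Embed each copy either flatly or by a translate of $f_0$, with the images far apart. If the new cords are long and their strips are thin enough, then by Lemma~\ref{lem:ribbon} and rounding, each of these $2^k$ choices extends to a smooth sheet. A motion between two different choices would join $f_0$ to a flat sheet on one of the copies.
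\end{proof}

\begin{corollary}\label{cor:polygonal}
The polygonal sheet of Proposition~\ref{prop:embedding} cannot be joined to a flat sheet by a continuous family of polygonal sheets, even if the creases may move, appear and disappear.
\end{corollary}

\begin{proof}
Smoothness entered the analysis of motions only through Lemma~\ref{lem:rulings}, so it suffices to check Propositions~\ref{prop:rod} and~\ref{prop:wing}. The creases cut a convex plate into convex faces with vertices on its boundary. Thus Lemma~\ref{lem:rulings}(ii) still holds, and so does \eqref{eq:rod1}.

In the proof of \eqref{eq:rod2}, take $F_0$ and $F$ to be faces. If $F$ had no vertex with $|z_1|\ge3L/4$, it would meet both long sides and lie between $a$ and $b$. Its interior would then meet that of $F_0$, which gives $F=F_0$, a contradiction. Hence \eqref{eq:rod2} holds for the derivative on every face containing $z$, which is all that is needed for the legs.

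In Proposition~\ref{prop:wing}, property \eqref{eq:coplanar} can fail only if $p$ lies on a crease and the two segments lie in different faces. This crease has an endpoint off the base, so it contains $\ell_{\theta''}(D)$ for some $\theta''\in\Theta_t$. Then \eqref{eq:coplanar} holds for the pairs $(\theta,\theta'')$ and $(\theta'',\theta')$, and applying the argument to these two pairs in turn gives the same conclusions.
\end{proof}

\end{document}
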